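\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\tV}{{\tt V}}
\newcommand{\tW}{{\tt W}}
\newcommand{\bE}{{\bf e}}
\newcommand{\bF}{{\bf f}}
\newcommand{\bH}{{\bf h}}
\newcommand{\bK}{{\bf k}}
\newcommand{\fg}{{\mathfrak g}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Global Flow Equations for\\[3mm] Black Holes at Any Temperature}

\vspace{25pt}
ABSTRACT
\end{center}

We extend the fake superpotential from extremal black holes to all static, spherically symmetric black holes of supergravities with a symmetric scalar manifold. For any charges, asymptotic moduli and non-extremality parameter we prove that there is exactly one solution, and that it is a gradient flow of a globally defined function. We obtain this function from one explicit polynomial, which has the same form in all models, and in elementary parametric form for ${\cal N}=8$ supergravity. The BPS and non-BPS superpotentials are both limits of it. Existence, for a distinguished set of solutions, requires only a complete scalar manifold. We also exhibit an extremal black hole of ${\cal N}=2$ supergravity that follows from no single-valued superpotential.

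\section{Introduction}

The radial evolution of a supersymmetric black hole is a gradient flow of the central charge \cite{FKS,FGK}. Ceresole and Dall'Agata \cite{CD} found that some non-BPS extremal black holes obey equations of the same type, with $|{\cal Z}|$ replaced by a ``fake superpotential'' $W$. Their construction uses a constant symplectic rotation of the charges and applies to special models or truncations. They left two questions open: whether every extremal solution is such a flow, and what replaces $W$ at non-zero temperature when the scalars run.

At zero temperature much is now known. For symmetric scalar manifolds $W$ has been computed for generic charges \cite{ADOT1,BMP,CDFY} and for small black holes \cite{ADFT}. In ${\cal N}=8$ supergravity $W^2$ is a root of a quartic on the BPS branch and of a sextic on the non-BPS one \cite{BMP}. In general theories regular extremal solutions admit a superpotential locally \cite{ADOT2,TVV}. A global one was proposed in \cite{HHRR} as a minimum over attractors, under the assumption that this minimum is everywhere defined and continuous. Its relation to the Maupertuis principle is discussed in \cite{HL}.

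Less is known at non-zero temperature. The superpotential is then a Hamilton characteristic function, whose dependence on the warp factor does not factorize \cite{PSVV,ADOT2}. It exists locally \cite{ADOT2}, and for symmetric models its existence also follows from Liouville integrability \cite{Chem}. These arguments do not control branch points, nor do they count the regular black holes with given charges and moduli. Explicit expressions are available for particular models and charge configurations \cite{MSW,PSVV,GOPS}. The solutions themselves can be generated from Schwarzschild \cite{BMG,BNS,ADGT}, and the general one of ${\cal N}=8$ supergravity was written in terms of auxiliary parameters in \cite{CC}. Its entropy has a duality invariant form \cite{Sar,CL}, but this involves scalar charges that remain to be solved for in terms of the physical ones.

In this paper we construct the superpotential globally, for all charges and temperatures. In section 2 we obtain it from a minimum principle, valid for any complete scalar manifold. We then show that under a convexity condition it is real analytic at non-zero temperature and generates \emph{all} black holes, each being uniquely fixed by its charges, moduli and non-extremality parameter. The condition holds in every symmetric model, and in dilaton models with arbitrary couplings. In section 3 we compute the superpotential of symmetric supergravities. The result is (\ref{main}), and to our knowledge it is the first such formula for generic non-extremal black holes. Section 4 contains examples, among them the ${\cal N}=8$ expression (\ref{W8}), with all five duality invariants switched on. In section 5 we show that without convexity the first question of \cite{CD} has a negative answer, already in ${\cal N}=2$ supergravity. Section 6 lists what remains open.

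\section{Black Holes and Minimal Paths}

We consider four-dimensional gravity coupled to abelian vectors and to massless neutral scalars $\phi$. The scalars take values in a complete Riemannian manifold ${\cal M}$, and all couplings are real analytic. Static, spherically symmetric solutions have the metric
\begin{equation}
ds^2=-\e^{2U}dt^2+\e^{-2U}\left[\frac{c^4\,d\tau^2}{\sinh^4c\tau}+\frac{c^2}{\sinh^2c\tau}\,d\Omega^2\right],
\end{equation}
where $c\geq0$ is the non-extremality parameter. Spatial infinity is at $\tau=0$ and the horizon at $\tau=\infty$. The charges $Q$ enter through the potential $V_{BH}(\phi)$, a positive quadratic form in $Q$. As in \cite{CD} we write $x=(U,\phi)$ and $\tV=\e^{2U}V_{BH}$, and we give ${\mathbb R}\times{\cal M}$ the product metric. The field equations are \cite{FGK}
\begin{equation}
D_\tau x'=\tfrac12\nabla\tV,\qquad |x'|^2=\tV+c^2. \label{eom}
\end{equation}
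For $U(0)=0$ the mass is $M=-U'(0)$. Other values of $U(0)$ amount to the rescaling $Q\to\e^{U(0)}Q$. We look for a function $\tW_c(x)$ such that
\begin{equation}
x'=-\nabla\tW_c,\qquad |\nabla\tW_c|^2=\tV+c^2. \label{flow}
\end{equation}
The equations of \cite{CD} are the case $\tW_0=\e^UW(\phi)$.

It is convenient to subtract the Schwarzschild solution. With $u=U+c\tau$ and $y=(u,\phi)$, equations (\ref{eom}) become
\begin{equation}
D_\tau y'=\tfrac12\e^{-2c\tau}\nabla\tV(y),\qquad |y'|^2=u''+2cu',\qquad u''=\e^{-2c\tau}\tV(y), \label{eomy}
\end{equation}
the last being the $u$ component of the first. For $c>0$ we call a solution a \emph{black hole} if $y$ has a limit $y_H=(u_H,\phi_H)$ as $\tau\to\infty$. This says that the scalars are finite at a horizon of finite radius
\begin{equation}
r_H=2c\,\e^{-u_H}.
\end{equation}
For $c=0$ we only ask that the solution exist for all $\tau\geq0$ with $U$ bounded above. This includes both $AdS_2\times S^2$ horizons and small black holes.

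For $c>0$ such a horizon is automatically regular. Suppose that $y$ solves the first equation in (\ref{eomy}) and converges. Its acceleration is $O(\e^{-2c\tau})$, so $y'$ tends to zero and is itself $O(\e^{-2c\tau})$. The conserved quantity $|x'|^2-\tV$ therefore equals $c^2$. Moreover, with $s=\e^{-2c\tau}$, the derivative $p=dy/ds$ is bounded, and in a chart around $y_H$
\begin{equation}
p(s)=\frac1s\int_0^s\left[\frac{\nabla\tV(y)}{8c^2}-\tilde s\,\Gamma(p,p)\right]d\tilde s,\qquad y(s)=y_H+\int_0^sp\,d\tilde s, \label{hor}
\end{equation}
where $\Gamma$ denotes the Christoffel symbols. For small $s$ the right hand side is a contraction on a ball of bounded functions $p$, on a real interval as well as on a complex disc. Hence $y$ is determined by $y_H$ and is analytic in $(s,y_H,Q,c)$, including at $s=0$.

\subsection{First order equations}

Among the paths starting at a given point $x$, consider the functional
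\begin{equation}
A_c=\int_0^\infty\left(|y'|^2+\e^{-2c\tau}\tV(y)\right)d\tau=\int_0^\infty\left(|x'+c\,\partial_U|^2+\tV(x)\right)d\tau .
\end{equation}
It is finite on every black hole. For $c=0$ this is because $U$ is convex and bounded above, so that $U'\leq0$ and $\int\tV=\int U''<\infty$. By (\ref{eomy}) its value on a black hole is
\begin{equation}
\tfrac12A_c=-u'(0)+c\,(u_H-U(0)), \label{onshell}
\end{equation}
the second term being absent for $c=0$. We define
\begin{equation}
\tW_c(x)=c\,U+{\cal F}_c(x),\qquad {\cal F}_c(x)=\tfrac12\inf A_c , \label{def}
\end{equation}
and analyze this function with standard tools of optimal control \cite{CS}.

The path with constant $\phi$ and $u=U(0)-\log(1+\tau\sqrt{\tV(x)})$ shows that ${\cal F}_c\leq\sqrt{\tV}$. Any path obeys
\begin{equation}
{\rm dist}(y(\tau_1),y(\tau_2))\leq\sqrt{A_c\,|\tau_1-\tau_2|}. \label{holder}
\end{equation}
Since ${\cal M}$ is complete, a minimizing sequence has a locally uniformly convergent subsequence. By lower semicontinuity the limit is a minimizer, and it solves the first equation in (\ref{eomy}).

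We now show that a minimizer is a black hole. The second form of $A_c$ has no explicit $\tau$ dependence, so the part of a minimizer beyond any $\tau$ is again a minimizer. Call its action $R(\tau)$. For $c>0$, compare it with the path on which $y$ stays constant from $\tau$ onwards:
\begin{equation}
R(\tau)\leq\frac{\tV(x(\tau))}{2c}\leq-\frac{R'(\tau)}{2c}\quad\Longrightarrow\quad R(\tau)\leq R(0)\,\e^{-2c\tau}.
\end{equation}
The length of $y$ on $[\tau,\tau+1]$ is at most $\sqrt{R(\tau)}$. Thus $y$ has finite length and converges. For $c=0$ the conserved quantity $|x'|^2-\tV$ is integrable and hence zero, while $U'$ is non-decreasing and square integrable and hence non-positive.

Next we derive (\ref{flow}). Joining nearby points by a unit speed geodesic shows that ${\cal F}_c$ is locally Lipschitz. Fix a minimizer and a value $\tau_1\geq0$, and displace $x(\tau_1)$ by a smooth deformation of the path on $[\tau_1,\tau_1+1]$. Half the action of the deformed tail is a smooth function ${\cal F}^+\geq{\cal F}_c$ of the displaced point. At $x(\tau_1)$ it equals ${\cal F}_c$, and by the first variation formula its gradient there is $-y'(\tau_1)$. If $\tau_1>0$ we may instead deform the path on $[0,\tau_1]$, keeping $x(0)$ fixed. Subtracting half the action of this piece from ${\cal F}_c(x(0))$ gives a smooth ${\cal F}^-\leq{\cal F}_c$, with the same value and gradient at $x(\tau_1)$. So ${\cal F}_c$ is differentiable at $x(\tau_1)$ with gradient $-y'$, which is (\ref{flow}). The bound ${\cal F}^+$ alone gives (\ref{flow}) at $\tau_1=0$ whenever ${\cal F}_c$ is differentiable there.

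Finally, $A_0$ is multiplied by $\e^\lambda$ under $U\to U+\lambda$, $\tau\to\e^{-\lambda}\tau$, so that $\tW_0=\e^UW(\phi)$. We have proved the following.

\medskip\noindent
{\bf (A)} {\it For any complete ${\cal M}$, any charges and any $c\geq0$, the function (\ref{def}) is globally defined and locally Lipschitz. From every point there starts at least one black hole that obeys (\ref{flow}) for all $\tau>0$. For this solution}
\begin{equation}
\tW_c(0,\phi_\infty)=M-c-c\log\frac{r_H}{2c}\quad(c>0),\qquad W(\phi_\infty)=M\quad(c=0), \label{thermo}
\end{equation}
{\it and no black hole with the same $Q$, $\phi_\infty$ and $c$ has a smaller value of the right hand side.}

\medskip
This also explains how the multiple superpotentials of \cite{CD} fit together. Let $\widetilde W$ be a $C^1$ function on ${\cal M}$ with $\widetilde W^2+|\nabla\widetilde W|^2\leq V_{BH}$. The integrand of $A_0$ is at least $2|(\e^U\widetilde W)'|$. On a path of finite action, $|\e^U\widetilde W|\leq\sqrt\tV$ tends to zero along a sequence. Hence $|\widetilde W|\leq W$. If $\widetilde W$ reproduces $V_{BH}$ exactly and is non-negative, its own flow has action at most $2\e^U\widetilde W$, and so $\widetilde W=W$. Any other global $C^1$ superpotential must therefore be negative somewhere.

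\subsection{One flow for each $\phi_\infty$}

In general, basins of attraction can overlap \cite{HHRR,HL} and some black holes are not minimizers. This is excluded by the following condition:
\begin{equation}
\begin{array}{c}
\hbox{${\cal M}$ is simply connected with non-positive sectional curvature,}\\
\hbox{and for all $Q$ the function $\tV$ is convex along geodesics of ${\mathbb R}\times{\cal M}$.}
\end{array} \label{convex}
\end{equation}
It holds when ${\cal M}=G_4/K$ is a non-compact symmetric space and $V_{BH}=|v^{-1}Q|^2$, with $v(\phi)$ the coset representative. Indeed geodesics are $v\,\e^{\lambda X}$ with $X$ a symmetric matrix, so along them $\tV$ is a sum of exponentials with non-negative coefficients. This is the convexity used by Kempf and Ness \cite{KN}. For the same reason (\ref{convex}) holds for any number of dilatons with arbitrary exponential couplings. Integrability plays no role.

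We use the fact that on such a manifold the distance is a jointly convex function of its two arguments \cite{BH}. Let $y_1,y_2$ be two solutions of finite action with the same $Q$ and $c$, and let $d(\tau)$ be their distance. Where $d>0$, let $\nu$ be the unit tangent of the geodesic from $y_1$ to $y_2$. Then
\begin{equation}
d''\geq\tfrac12\e^{-2c\tau}\left[\nu\cdot\nabla\tV(y_2)-\nu\cdot\nabla\tV(y_1)\right]\geq0 .
\end{equation}
So $d$ is convex. It is $O(\sqrt\tau)$ by (\ref{holder}), and therefore
\begin{equation}
d(\tau)\ \hbox{ is non-increasing.} \label{contract}
\end{equation}
In particular $d(0)=0$ implies $y_1=y_2$, and every black hole is a minimizer. This use of negative curvature is familiar from the classical uniqueness theorems \cite{Maz,BMG}.

Interpolating geodesically between two paths at each $\tau$, both terms of $A_c$ are convex in the interpolation parameter. Hence ${\cal F}_c$ is convex. A convex function that is touched from above at each point by a smooth one, here ${\cal F}^+$, is $C^1$.

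For $c>0$ more is true. The map $y_H\mapsto y(0)$ is defined on an open set and is analytic by (\ref{hor}). It is onto by (A) and one-to-one by uniqueness. By (\ref{contract}) it does not decrease distances, so its differential is invertible. The solution is therefore analytic in $(x,Q,c)$, and by (\ref{onshell}) so is $\tW_c$.

Consider at last $c\to0$, with the charges fixed or converging. Since $u'\leq0$, the constraint gives $|y'|^2\leq\tV(y)$, so any sequence of initial velocities has a convergent subsequence. By (\ref{holder}) the corresponding solutions converge on every finite interval, and by Fatou's lemma the limit has finite action. It is thus the unique extremal solution. At fixed charges Fatou's lemma and $A_c\leq A_0$ also give ${\cal F}_c\to{\cal F}_0$. Altogether:

\medskip\noindent
{\bf (B)} {\it Under (\ref{convex}) there is exactly one black hole for each $Q$, $\phi_\infty$ and $c\geq0$, and it obeys (\ref{flow}). The function $\tW_c$ is convex and $C^1$ in $x$, and for $c>0$ it is real analytic in $(x,Q,c)$. As $c\to0$ one has $\tW_c\to\e^UW$, and the solutions and their masses tend to the extremal ones.}

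\medskip
In particular every extremal solution is a limit of non-extremal ones. This is an assumption in the classification of \cite{BNS}, as noted in \cite{BMP}.

\section{The superpotential of symmetric models}

We now restrict to theories whose timelike reduction is a sigma model on a symmetric space $G/H^*$ \cite{BMG}. They include all ungauged supergravities with ${\cal N}>2$, the ${\cal N}=2$ theories with symmetric special geometry, and Kaluza--Klein theories. We first recall their structure \cite{BMG,BMP}.

The Lie algebra $\fg$ of $G$ contains the Ehlers triple $[\bH,\bE]=2\bE$, $[\bH,\bF]=-2\bF$, $[\bE,\bF]=\bH$. The eigenvalues of ${\rm ad}\,\bH$ give a grading
\begin{equation}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad \fg_{-2}={\mathbb R}\bF,\quad\fg_0={\mathbb R}\bH\oplus\fg^{(4)},\quad\fg_2={\mathbb R}\bE ,
\end{equation}
where $\fg^{(4)}$ is the four-dimensional duality algebra. Group elements always act in the adjoint representation. We normalize the invariant form by $B(\bH,\bH)=1$, so that $B(\bE,\bF)=\frac12$. Let $\theta$ be the Cartan involution, with $\theta\bE=-\bF$, and set
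\begin{equation}
\theta_\phi=v\theta v^{-1},\qquad\|X\|^2=-2B(X,\theta_\phi X),\qquad \bar X=-(-1)^j\theta X\quad(X\in\fg_j).
\end{equation}
The bar preserves $B$ and reverses the order of brackets. The algebra of $H^*$ is ${\mathfrak h}^*=\{\bar X=-X\}$, and its complement is ${\mathfrak p}^*=\{\bar X=X\}$.

The charges form an element $q\in\fg_{-1}$, with $V_{BH}=\|q\|^2$. The electric and magnetic potentials form an element $\zeta\in\fg_1$, and $\sigma$ is the NUT potential. The coset representative and the velocity are
\begin{equation}
L=n\,\e^{U\bH}v(\phi),\qquad n=\e^{\zeta+\sigma\bE},\qquad P=(L^{-1}L')|_{{\mathfrak p}^*}.
\end{equation}
A solution of (\ref{eom}) lifts to a geodesic of the metric $B(P,P)$ through
\begin{equation}
\zeta'=2\e^{2U}\theta_\phi q,\qquad\sigma'\bE=\tfrac12[\zeta,\zeta'], \label{lift}
\end{equation}
the second equation being the vanishing of the NUT charge. Along a geodesic the Noether charge $LP$ is constant.

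\subsection{A universal polynomial}

On a Riemannian symmetric space, geodesics with a common endpoint at infinity are gradient lines of a Busemann function, such as the logarithm of the norm of a lowest weight vector. We adapt this idea to $G/H^*$, with the horizon as endpoint. Define
\begin{equation}
Y=L^{-1}\bF,\qquad\Delta=2B(Y,\bar Y)=\sum_{j=-2}^2(-1)^j\e^{-2jU}\|(n^{-1}\bF)_j\|^2 .
\end{equation}
Write $\zeta_{(m)}=({\rm ad}\,\zeta)^m\bF/m!$ and $\zeta_{(4)}=I(\zeta)\,\bE$, so that $I$ is a quartic duality invariant. Expanding $n^{-1}\bF$ gives
\begin{equation}
\Delta=\e^{4U}-\e^{2U}\|\zeta\|^2+\|\zeta_{(2)}\|^2+2\sigma^2-\e^{-2U}\|\zeta_{(3)}+\sigma\zeta\|^2+\e^{-4U}\left(\sigma^2-I(\zeta)\right)^2. \label{Delta}
\end{equation}
Where $\Delta\neq0$ we set $\bK=[\bar Y,Y]/\Delta$, which lies in ${\mathfrak p}^*$. Since $\delta Y=-[L^{-1}\delta L,Y]$, any variation of the fields gives
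\begin{equation}
\tfrac14\,\delta\log\Delta=B(L^{-1}\delta L,\bK). \label{var}
\end{equation}
The grading implies $[\bF,[\bF,X]]=-4B(\bF,X)\,\bF$ for all $X$, and the same then holds for $Y$. Taking $X=\bar Y$ we get $[\bK,Y]=-2Y$, and by conjugation $[\bK,\bar Y]=2\bar Y$. Thus $(\bar Y/\Delta,\bK,Y)$ is an ${\mathfrak{sl}}_2$ triple.

Now take the black hole of statement (B) with $c>0$, and integrate (\ref{lift}) with $\zeta=\sigma=0$ at the horizon. Then $\zeta=O(\e^{-2c\tau})$ and $\sigma=O(\e^{-4c\tau})$, so that $\e^{-4U}\Delta\to1$. The Noether charge is $LP=n\,(U'\bH+q+\frac12\zeta'+\ldots)$, where the dots are linear in $\phi'$. Evaluating it at the horizon we find
\begin{equation}
LP=q-c\,\bH . \label{noether}
\end{equation}
As $[q-c\bH,\bF]=2c\,\bF$, it follows that
\begin{equation}
[P,Y]=2c\,Y,\qquad[P,\bar Y]=-2c\,\bar Y. \label{PY}
\end{equation}
Hence $\Delta'=-4B([P,Y],\bar Y)=-4c\Delta$, and comparison at the horizon yields
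\begin{equation}
\Delta=\e^{4u_H-4c\tau}>0 . \label{DeltaH}
\end{equation}

By (\ref{PY}) the element $P+c\bK$ commutes with the triple. It also lies in $[Y,\fg]$, because $\bK$ does and because $q-c\bH\in[\bF,\fg]$. In a finite-dimensional representation of ${\mathfrak{sl}}_2$, an invariant vector in the image of the lowering operator is zero. Therefore
\begin{equation}
P=-c\,\bK . \label{Pk}
\end{equation}
Insert this in (\ref{var}) and vary only $\zeta$ and $\sigma$. Since $\delta n\,n^{-1}=\delta\zeta$ up to a multiple of $\bE$, equation (\ref{noether}) gives $\frac c4\delta\log\Delta=-B(q,\delta\zeta)$. So the potentials of the black hole are a stationary point of $B(q,\zeta)+\frac c4\log\Delta$.

The stationary value is easily found. By (\ref{lift}) we have $B(q,\zeta)'=-\tV=-u''$, whence $B(q,\zeta)=-u'$. Together with (\ref{DeltaH}), the value at $\tau=0$ is $-u'(0)+c\,u_H$. By (\ref{onshell}) this is $\tW_c$.

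It remains to say which stationary point is meant. Near the origin
$$\log\Delta=4U-\e^{-2U}\|\zeta\|^2+2\e^{-4U}\sigma^2+\ldots,$$
so for $q=0$ the origin is a non-degenerate stationary point, through which passes a unique branch. By section 2.2 the potentials of the black hole are analytic for all real $q$, and they vanish at $q=0$. They are thus the continuation of that branch. We have arrived at our main result.

\medskip\noindent
{\bf (C)} {\it In every symmetric model, for all charges and moduli and all $c>0$,}
\begin{equation}
\boxed{\ \tW_c(U,\phi)=\mathop{\rm ext}_{\zeta,\sigma}\left[B(q,\zeta)+\frac c4\log\Delta(U,\phi,\zeta,\sigma)\right]\ } \label{main}
\end{equation}
{\it with $\Delta$ the polynomial (\ref{Delta}). The stationary point is the one that reduces to $\zeta=\sigma=0$ at $q=0$. It is real analytic for all real charges and has $\Delta>0$. At $U=0$ it gives $M=c+B(q,\zeta)$ and $r_H=2c\,\Delta^{-1/4}$. On every charge orbit, BPS or not, large or small, the extremal superpotential is the limit $c\to0$ of (\ref{main}).}

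\subsection{Removing the choice of branch}

Regular non-extremal black holes lie on the $H^*$ orbit of Schwarzschild \cite{BMG}. We now sharpen this result by showing that the Harrison parameters are global coordinates on the space of charges. This gives a form of $\tW_c$ in which no root has to be selected.

Set $U=0$ and, by duality, $v=1$. We take $H^*$ connected. Its maximal compact subgroup is generated by $K$ and by $J=\bE-\bF$. The former acts trivially on the plane $\Pi$ spanned by $\bH$ and ${\bf n}=\bE+\bF$, and the latter rotates it. The non-compact (Harrison) generators form the space ${\mathfrak m}=\{\eta-\theta\eta:\eta\in\fg_1\}$. By the Cartan decomposition, the orbit $H^*\bH$ consists of the elements $\e^\xi\mu$, with $\xi\in{\mathfrak m}$ and $\mu$ a unit vector of $\Pi$.

The parameter $\xi$ is a well defined smooth function on this orbit. Indeed an element of $H^*$ that fixes $\bH$ commutes with both the grading and the bar. It then commutes with $\theta$, and so belongs to the maximal compact subgroup.

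By (\ref{noether}) and (\ref{Pk}), the black hole of charge $q$ has $\bK=n^{-1}\e^{-q/c}\bH$, which lies in $G\bH\cap{\mathfrak p}^*$. This set is the fixed locus of the bar on $G\bH$. It is therefore a manifold, with tangent space $[\fg,\bK]\cap{\mathfrak p}^*=[{\mathfrak h}^*,\bK]$, and its connected components are $H^*$ orbits. As $\bK$ is analytic in $q$ and equals $\bH$ at $q=0$, we obtain a smooth map $q\mapsto\xi$ with
\begin{equation}
\bK=\e^\xi\mu,\qquad c\,\bK|_\Pi=M\,\bH,\quad M>0,\qquad c\,\bK|_{\fg_{-1}}=-q . \label{harrison}
\end{equation}

Conversely, for any $\xi$ the operator $\e^\xi$ is symmetric and positive definite with respect to $\|\cdot\|$, and so is its $2\times2$ block on $\Pi$. The conditions on $\bK|_\Pi$ then fix $\mu$ and $M$ uniquely, and the last equation in (\ref{harrison}) defines a smooth map $\xi\mapsto q$. This is a left inverse of $q\mapsto\xi$. The latter is consequently an injective immersion with closed image. Since $\dim{\mathfrak m}=\dim\fg_{-1}$, the image is also open, and is all of ${\mathfrak m}$.

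To find the area, write $\bK=\gamma\bH$ with $\gamma=\e^\xi\e^{\vartheta J}$. From $[\bK,Y]=-2Y$ we have $Y=\lambda\gamma\bF$, and so $\Delta=\lambda^2$. The factor $\lambda$ is fixed by $B(Y,\bE)=B(\bF,\bE)=\frac12$. Using $r_H=2c\Delta^{-1/4}$ and the orthogonality of ${\mathfrak h}^*$ and ${\mathfrak p}^*$,
\begin{equation}
r_H^2=8c^2B(\gamma\bF,\bE)=2c^2\left[B(\gamma{\bf n},{\bf n})-B(\gamma J,J)\right], \label{area}
\end{equation}
where the sign follows by continuity from $\xi=0$. In conclusion:

\medskip\noindent
{\bf (D)} {\it For each $c>0$ the map $\xi\mapsto q$ defined by (\ref{harrison}) is a diffeomorphism of ${\mathfrak m}$ onto the whole space of charges. The superpotential is (\ref{thermo}), with $M$ and $r_H$ given by (\ref{harrison}) and (\ref{area}).}

\section{Examples}

\subsection{Kaluza--Klein black hole}

The simplest case in which $\sigma$ matters is $\fg={\mathfrak{sl}}(3,{\mathbb R})$. Here $B=\frac12{\rm tr}$, $\bF=E_{31}$, $\zeta=\zeta_1E_{12}+\zeta_2E_{23}$ and $q=q_1E_{21}+q_2E_{32}$. We absorb the warp factor and the dilaton in the electric and magnetic charges $q_1,q_2$, so that $\tV=q_1^2+q_2^2$. The matrix $Y$ has rank one, and $\Delta$ factorizes:
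\begin{equation}
\begin{split}
\tW_c=cU+\mathop{\rm ext}_{\zeta,\sigma}\Big\{\frac{q_1\zeta_1+q_2\zeta_2}2&+\frac c4\log\left[1-\zeta_1^2+\left(\sigma+\tfrac12\zeta_1\zeta_2\right)^2\right]\\
&+\frac c4\log\left[1-\zeta_2^2+\left(\sigma-\tfrac12\zeta_1\zeta_2\right)^2\right]\Big\}.
\end{split}
\end{equation}
For $q_2=0$ one has $\zeta_2=\sigma=0$ and recovers the familiar mass $M=\frac14\big(3c+\sqrt{c^2+4q_1^2}\big)$. For a generic dyon $\sigma\neq0$, even though the NUT charge vanishes.

\subsection{STU and ${\cal N}=8$ black holes}

An $SU(8)$ rotation brings the ${\cal N}=8$ central charge to skew-diagonal form, with four complex entries $Z_0,\ldots,Z_3$ and $V_{BH}=\sum|Z_i|^2$. The five duality invariants are the $|Z_i|$ and the phase of $Z_0Z_1Z_2Z_3$. In this form the charges lie in an STU truncation \cite{CH}. By uniqueness, the STU black hole is also the ${\cal N}=8$ one.

For the STU model ${\mathfrak h}^*={\mathfrak{su}}(1,1)^4$ and ${\mathfrak p}^*=({\bf2},{\bf2},{\bf2},{\bf2})$ \cite{BMP,CRTV}. An element of ${\mathfrak p}^*$ is a tensor $\Psi_{\pm\pm\pm\pm}$ that is complex conjugated when all signs are reversed, and $J=\frac i2\sum_i\sigma_3^{(i)}$. For $\Psi=c\bK$, the component $\Psi_{++++}$ is the mass plus $i$ times the NUT charge, and it identifies $\Pi$ with ${\mathbb C}$. The components with one minus sign are the $Z_i$, in a phase convention identified below. Those with two minus signs are the scalar charges.

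A Harrison transformation is labelled by four points $t_i$ of the unit disc. On the $i$-th doublet it acts by
\begin{equation}
|+\rangle\to\frac{|+\rangle+t_i|-\rangle}{\sqrt{1-|t_i|^2}},\qquad|-\rangle\to\frac{\bar t_i|+\rangle+|-\rangle}{\sqrt{1-|t_i|^2}}.
\end{equation}
Set $t=t_0t_1t_2t_3$ and $C=\prod_i(1-|t_i|^2)^{-1/2}$. Acting on $c\mu|{+}{+}{+}{+}\rangle+c\bar\mu|{-}{-}{-}{-}\rangle$ we get $\Psi_{++++}=cC(\mu+\bar\mu\bar t\,)$. This is real and positive for $\mu=(1-\bar t\,)/|1-t|$, and then
\begin{equation}
M=cC\,\frac{1-|t|^2}{|1-t|}. \label{M8}
\end{equation}
The two terms in (\ref{area}) are
\begin{equation}
B(\gamma{\bf n},{\bf n})=C\,{\rm Re}(\mu-\bar\mu\bar t\,)=C\,|1-t|,\qquad-B(\gamma J,J)=\frac14\sum_i\frac{1+|t_i|^2}{1-|t_i|^2}.
\end{equation}
We now restore $U$. By (D), the equations
\begin{equation}
\e^UZ_i=\frac{c\,C}{|1-t|}\Big[(1-\bar t\,)\,t_i+(1-t)\prod_{j\neq i}\bar t_j\Big] \label{Z8}
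\end{equation}
have \emph{exactly one solution with all $|t_i|<1$, for any $Z\in{\mathbb C}^4$ and $c>0$}. In terms of it,
\begin{equation}
\boxed{\ \frac{\tW_c}{c}=U-1+C\,\frac{1-|t|^2}{|1-t|}-\frac12\log\left[\frac{C\,|1-t|}2+\frac18\sum_{i=0}^3\frac{1+|t_i|^2}{1-|t_i|^2}\right].\ } \label{W8}
\end{equation}
The scalar charges are $cC(\mu\,t_it_j+\bar\mu\,\bar t_k\bar t_l)$, with $i,j,k,l$ all distinct. Through (\ref{Z8}) they are single-valued functions of the physical charges, the moduli and $c$, which supplies the data needed in the entropy formula of \cite{Sar,CL}.

Let us compare with known cases at $U=0$. For real $t_i=\tanh\delta_i$, equation (\ref{Z8}) reads
\begin{equation}
\nu_I\equiv Z_0\pm Z_1\pm Z_2\pm Z_3=c\sinh(\delta_0\pm\delta_1\pm\delta_2\pm\delta_3),
\end{equation}
where $I$ runs over the four choices with an even number of minus signs. With $E_I=\sqrt{c^2+\nu_I^2}$ we find $M=\frac14\sum E_I$ and $r_H^4=\prod(c+E_I)$. This is the axion-free four-charge solution, and its limit $W=\frac14\sum|\nu_I|$ contains the STU superpotentials of \cite{CD}. For $Z_2=Z_3=0$ the limit is $\max(|Z_0|,|Z_1|)$, which joins the two superpotentials of their quadratic model. For equal real $Z_i$ we get $W=|Z_i|$, a $\frac12$-BPS state. Our phase convention is thus the standard one, in which $Z_0Z_1Z_2Z_3>0$ for such states.

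For general phases the extremal limit is reached at the boundary of the polydisc, with $c\to0$ at fixed $M$. If $|t_0|\to1$ with the other $t_i$ fixed, (\ref{M8}) and (\ref{Z8}) give the BPS value $W=|Z_0|$. Take instead $t_i=(1-\epsilon\lambda_i)\e^{i\alpha_i}$, with $\lambda_i>0$, $\sum\lambda_i=1$ and $\alpha=\sum\alpha_i\notin2\pi{\mathbb Z}$. As $\epsilon\to0$ we obtain
\begin{equation}
Z_i=W\,\e^{i\alpha_i}\left(1-\lambda_i+\lambda_i\,\e^{-i\alpha}\right).
\end{equation}
Here $W>|Z_i|$, so this is the non-BPS superpotential of \cite{BMP,CDFY} in parametric form. For $\lambda_i=\frac14$ and $\alpha_i=\beta$ it reduces to $Z_i=W(\cos^3\beta+i\sin^3\beta)$, the well known mass formula of the D0--D6 system. The two extremal branches are thus boundary values of the single analytic function (\ref{W8}).

\section{Solutions without a superpotential}

When (\ref{convex}) fails, statement (A) covers only the minimizing black holes. We now show that this restriction cannot be dropped, by constructing an extremal solution of ${\cal N}=2$ supergravity whose modulus turns around.

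Take one vector multiplet with $F=-i(X^0)^2a(z)^2$ and $z=X^1/X^0$, where $a$ is holomorphic and real on the real axis. Then $\e^{-K}=4\,{\rm Re}\,a^2+4\,{\rm Im}\,z\;{\rm Im}\,\partial_za^2$. For purely electric charges, $z\to\bar z$ is a symmetry, and real $z$ is a consistent truncation. With $(q_0,q_1)=(-\frac12,\frac32)$ one finds on the real axis
\begin{equation}
g_{z\bar z}=-\frac{\partial_z^2a}a,\qquad{\cal Z}=\frac{3z-1}{4a},\qquad V_{BH}={\cal Z}^2+\frac{(\partial_z{\cal Z})^2}{g_{z\bar z}},
\end{equation}
the derivatives being taken along the axis. The choice $a_0=z^{3/4}$ is the cubic model, with modulus $\sqrt z$. It has a non-BPS attractor at $z=1$, with positive Hessian \cite{CD} and superpotential $W_0=(3z+1)/4a_0$. We deform it to
\begin{equation}
a=a_0+\epsilon^2\,\partial_z^2a_0(2)\,b(\chi),\qquad\chi=\frac{z-2}\epsilon,\qquad b(\chi)=\int_{-\infty}^\chi(\chi-\eta)\,\e^{-\eta^2}d\eta .
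\end{equation}
The function $b$ is entire, and the deformation is exponentially small on the complex disc $|z-1|<\frac14$. For small $\epsilon$ the attractor therefore survives, on the real axis and with positive Hessian. On $[\frac12,2]$ we have $a\to a_0$ in $C^1$, while $\partial_z^2a=\partial_z^2a_0(z)+\partial_z^2a_0(2)\,\e^{-\chi^2}$ is negative and bounded. So the kinetic terms are positive in a neighbourhood of this interval.

Let $\ell$ be the arc length along the real axis and $w=-\e^{-U}U'$. Let a dot denote $-\e^{-U}d/d\tau$, which points away from the horizon. For $c=0$, equations (\ref{eom}) become
\begin{equation}
\ddot\ell+w\,\dot\ell=\tfrac12\,\partial_\ell V_{BH},\qquad\dot w=\dot\ell^2,\qquad w^2+\dot\ell^2=V_{BH}. \label{planar}
\end{equation}
The attractor is a saddle point in the $(\ell,\dot\ell)$ plane. Follow the branch of its unstable manifold on which $z$ increases. It describes a black hole with an $AdS_2\times S^2$ horizon.

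For any $\delta>0$, this trajectory converges to the undeformed one on $z\leq2-\delta$ as $\epsilon\to0$. On $[2-\delta,2]$ the change in $w$ is $O(\delta)$, because $dw/d\ell=\dot\ell\leq\sqrt{V_{BH}}$. Hence $w=W_0(z)+o(1)$ for as long as $z$ increases and $z\leq2$. In units of $2^{-11/2}$, the undeformed model has ${\cal Z}^2=25$, $W_0^2=49$ and $V_{BH}=52$ at $z=2$. For $z\to2$ and $\epsilon\to0$ we thus have
\begin{equation}
w^2=49+o(1),\qquad V_{BH}=25+\frac{27}{1+\e^{-\chi^2}}+o(1),
\end{equation}
and the second estimate may be differentiated in $\chi$ on bounded intervals.

At $\chi=0$ this gives $V_{BH}<w^2$, which (\ref{planar}) forbids. So the increase of $z$ ends at some $z_*<2$, where $V_{BH}=w^2$. In the undeformed model $V_{BH}>W_0^2$ for $z>1$, so $z_*\to2$, and then $\e^{-\chi_*^2}\to\frac18$. At this point $\partial_\ell V_{BH}<0$. It is not an equilibrium, so it is reached at a finite value of the parameter, and $z$ reverses its direction there.

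We place spatial infinity slightly beyond the turning point, shifting $U$ to vanish there. The modulus then takes the same value at two radii, with opposite signs of $z'$. This is incompatible with $z'=-2\e^Ug^{z\bar z}\partial_{\bar z}W$, and we conclude:

\medskip\noindent
{\bf (E)} {\it There are ${\cal N}=2$ supergravities with an asymptotically flat extremal black hole that ends at a stable attractor and is not a flow of any single-valued $W(z,\bar z)$.}

\medskip
This does not conflict with \cite{TVV}, where multi-valuedness is explicitly set aside. It shows that multi-valuedness does occur within special geometry. The solution is not the lightest one with its charges and moduli: since $w$ grows outwards, placing infinity at the first passage through the same $z$ gives a smaller mass.

\section{Outlook}

For symmetric supergravities, both questions of \cite{CD} now have a global answer. All static, spherically symmetric black holes follow from the superpotential (\ref{main}), and the distinction between BPS and non-BPS branches appears only at $c=0$. Evaluating the superpotential for given charges still requires solving algebraic equations. We do not expect a solution by radicals, given the irreducible sextic found at zero temperature in \cite{BMP}.

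Calabi--Yau moduli spaces are in general neither complete nor non-positively curved. Extending (A) to them requires a prescription at the singularities at finite distance. It would also be interesting to know whether the turning points of section 5 occur for prepotentials that come from a compactification.

Finally, our minimum principle compares only spherically symmetric configurations, and says nothing about decay into several centres. The polynomial $\Delta$, on the other hand, is defined for any stationary solution, and may be of use for rotating black holes.

\end{document}
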